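# Thresholds of Non-Spanning Forests: A Backtracking Algorithm and an Explicit Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, up to a constant factor, the threshold for $G(n,p)$ to contain any given forest $F$ with at most $(1-\varepsilon)n$ vertices. No assumption is made on the degrees. The recently proved second Kahn–Kalai conjecture places this threshold within a logarithmic factor of the first-moment bound $p_{\mathsf E}(F)$. We remove the logarithm: the threshold is $O(\varepsilon^{-2}p_{\mathsf E}(F))$, and its order is given by an explicit formula in the degrees of the subtrees of $F$. As a consequence, a random graph of constant average degree contains, with high probability, an independent uniformly random labelled tree on $(1-\varepsilon)n$ vertices. The proof analyzes a backtracking algorithm that postpones the use of rare host vertices until the nearby part of the embedding is unlikely to fail.

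## I. Introduction

***Thresholds and first moments.*** A basic problem on random graphs is to find the density $p_c(H)$ at which $G(n,p)$ contains a given graph $H$ with probability $1/2$. The expected numbers of copies of the subgraphs of $H$ give a lower bound $p_{\mathsf E}(H)$. Kahn and Kalai [1] conjectured that this bound is always correct up to a logarithmic factor. After progress by Dubroff, Kahn and Park [2], this "second" Kahn–Kalai conjecture was proved for trees by Tran [3] and for all graphs in [4].

***Non-spanning forests.*** These theorems leave open which graphs need the logarithm. Spanning paths need it, because every host vertex must be covered. Leaving many vertices unused does not remove the gap in general, as Dubroff [5] showed. We consider the following question: does the first moment determine the order of the threshold for every forest that leaves a constant fraction of the vertices unused?

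***Relation to classic tree embedding.*** For trees of linear size and bounded degree the answer is known. Alon, Krivelevich and Sudakov [6], building on the expansion method of Friedman and Pippenger [7], embed all such trees at an average degree that depends on $\varepsilon$ and on the maximum degree $\Delta$. That method needs a typical host vertex to have at least $\Delta$ neighbours.

However, $np_{\mathsf E}(F)$ can be bounded while $\Delta$ has order $\log n/\log\log n$. The large degrees of $F$ must then be mapped to exceptional host vertices, which must be joined by paths of prescribed lengths. This happens at all scales at once in a uniformly random tree.

***Our results.*** We answer the question affirmatively.

- *Threshold formula:* For every forest on at most $(1-\varepsilon)n$ vertices, both $np_c(F)$ and $np_{\mathsf E}(F)$ have the order of an explicit parameter $\kappa(F)$.
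- *Random trees:* A uniformly random labelled tree on at most $(1-\varepsilon)n$ vertices lies in $G(n,C\varepsilon^{-2}/n)$ with high probability, for an absolute constant $C$.

***Comparison to existing guarantees.*** The best general bound we know for these forests is $p_c(F)=O(p_{\mathsf E}(F)\log|F|)$ [3], [4]. For a random tree it requires average degree of order $\log n$. Our bound has the optimal order for every forest when $\varepsilon$ is fixed.

## II. Model

***Thresholds.*** Let $F$ be a forest with at least one edge and at most $n$ vertices. We write $F\subseteq G$ if $G$ contains a copy of $F$, not necessarily induced. The threshold $p_c(F)$ is defined by $\mathsf P(F\subseteq G(n,p_c))=1/2$. The expectation threshold $p_{\mathsf E}(F)$ is the least $p$ at which every subgraph of $F$ has at least $1/2$ copies in $G(n,p)$ in expectation. Markov's inequality gives $p_{\mathsf E}\le p_c$.

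***The branching parameter.*** Root each component of $F$ arbitrarily, and root each subtree $S$ at its top vertex. Let $d_S(u)$ be the number of children of $u$ in $S$. Let $\nu(S)$ be the largest number of vertex-disjoint subtrees of $F$ isomorphic to $S$ as rooted trees. Define

$$
\pi(S)=\prod_{u\in S}d_S(u)!,\qquad
\kappa(F)=\max_{S:\,|S|\ge2}\left(\frac{\nu(S)\,\pi(S)}{n}\right)^{1/(|S|-1)}. \tag{1}
$$

***Notation.*** We write $|S|$ for the number of vertices of $S$ and $x_+=\max\{x,0\}$. Logarithms are natural. Let $\operatorname{aut}(S)$ count the root-preserving automorphisms of $S$. There are at most $4^{j-1}$ plane rooted trees on $j$ vertices, and exactly $\pi(S)/\operatorname{aut}(S)$ plane trees are isomorphic to $S$. Hence

$$
\operatorname{aut}(S)\le\pi(S)\le4^{|S|-1}\operatorname{aut}(S). \tag{2}
$$

## III. Preliminary: Backtracking with Independent Coins

***The coin process.*** Consider a finite rooted forest whose vertices are labelled *bound* or *free*, with all roots free. Each time a vertex is placed, its bound children receive one attempt each and its free children receive two. Roots have unlimited attempts. Every vertex $v$ has a *risk* $\eta_v>0$. Fix a linear order $\prec$ in which parents precede their children.

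Initially no vertex is placed. The following steps are repeated until all vertices are placed.

1. Make a *trial* of the first unplaced vertex $u$, using one of its attempts. The trial passes with probability $e^{-\eta_u}$, independently of the past.
2. If the trial passes, place $u$. Otherwise reject $u$.
3. To *reject* a vertex, unplace it and all its descendants. If it has no attempt left, reject its parent too.

Let $T(w)$ be the total number of trials of $w$.

***Expected number of trials.*** Put $\varphi(y)=-\log\bigl(1-(1-e^{-y})^2\bigr)$. This function is convex and increasing, with $\varphi(0)=0$ and

$$
\varphi'(y)=\frac{2(1-e^{-y})}{2-e^{-y}}\le\min\{1,2y\}. \tag{3}
$$

Let $\varphi_u=\varphi$ if $u$ is free, and let $\varphi_u$ be the identity if $u$ is bound. Define

$$
y_v=\eta_v+\sum_{u\text{ child of }v}\varphi_u(y_u). \tag{4}
$$

Define $y^w_v$ by the same recursion, with the risks of all vertices $\succeq w$ set to zero. Let $\operatorname{Side}(w)$ be the set of vertices off the root-to-$w$ path whose parent is a proper ancestor of $w$.

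**Lemma 1.** *For every vertex $w$,*

$$
\log\mathsf E\,T(w)\le y_w+\sum_{u\in\operatorname{Side}(w)}\bigl(\varphi_u(y_u)-\varphi_u(y_u^w)\bigr).
$$

*In particular, the process terminates almost surely.*

The proof is in Appendix D.

## IV. Proposed Algorithm and Main Results

### A. Proposed algorithm for embedding a forest

Fix $\varepsilon\in(0,1)$ and a forest $F$ with $|F|\le(1-\varepsilon)n$. Let $K_0$ be a large absolute constant, and set

$$
c=\max\{\kappa(F),1\},\quad a=\lceil K_0c/\varepsilon\rceil,\quad \Lambda=\log a,\quad \delta=a^{-1/2},\quad \eta=a^{-3},\quad N=\lfloor\varepsilon n/10\rfloor .
$$

The algorithm works at density $p_0=5000a/(\varepsilon n)$, which we assume is at most $1$.

**Upward pass.** This pass is deterministic and uses only $F$.

*Blocks.* Call a vertex *heavy* if it has more than $8a$ children. Working from the leaves, declare a child $u$ of $v$ *bound* if $v$ is heavy or $\psi(u)>\Lambda$. Let $k_v$ be the number of bound children of $v$, and put

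$$
\psi(v)=\sum_{u\text{ bound child of }v}\bigl(\psi(u)+\log k_v-\Lambda\bigr).
$$

Every summand is positive. Vertices that are not bound are *free*, so each vertex has at most $8a$ free children. Call $v$ *special* if $k_v\ge1$ and *plain* otherwise.

Let $B_v$ consist of $v$ and the descendants reached from it by repeatedly passing to bound children. Then

$$
\psi(v)=\sum_{u\in B_v}k_u\log k_u-(|B_v|-1)\Lambda. \tag{5}
$$

The sets $B_v$ with $v$ free are the *blocks*. They partition the vertices.

The *type* of $v$ is the rooted isomorphism class of $B_v$. By (5), $\psi(v)$ depends only on the type. Write $\circ$ for the one-vertex type. If $v$ is special, a lowest special vertex of $B_v$ is heavy, so $|B_v|>8a$.

*Clusters.* For a block $B$, let $r(B)=\lceil40\delta|B|\rceil$ if $|B|>1$, and $r(B)=0$ otherwise. For a free vertex $v$, let $U_v$ be the set of free vertices whose parent lies in $B_v$, and put

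$$
\chi(v)=r(B_v)+\sum_{u\in U_v}(\chi(u)-1)_+ . \tag{6}
$$

Call a free vertex *hot* if $\chi(v)\ge1$ and *cold* otherwise. Cold vertices are plain.

While some root is hot, give it a new parent and extend these definitions. Each new vertex lowers the value of $\psi$ at the root by $\Lambda$ until that value is at most $\Lambda$. After that, each new vertex lowers the value of $\chi$ at the root by one. We thus obtain a finite forest $F^+\supseteq F$ with cold roots. Every free vertex of $F^+$ has $\psi\le\Lambda$.

The *clusters* are the components left after deleting the edge above each cold non-root vertex. Let $C_v$ consist of $v$ and its descendants in the same cluster. Let $\Sigma$ be the set of types of special vertices of $F^+$.

*Schedule.* In a cluster $C$ of size $J$, call $u$ *scarce* if $\psi(u)\ge J$. The *delay* of $v\in C$ is

$$
h(v)=\max\bigl\{\log(J/|C_u|):u\in C\text{ is scarce and is }v\text{ or an ancestor of }v\bigr\},
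$$

with $h(v)=0$ if there is no such $u$. Give each root the time $t=0$, and give each other cold vertex the time of its parent plus one. If $v$ lies in the cluster with top vertex $v_0$, put $t(v)=t(v_0)+h(v)$. Let $\prec$ order the vertices by time, with ties broken so that parents come first.

*Risks.* Set

$$
\eta_v=\begin{cases}\eta,&v\text{ free and plain},\\ 2\delta|B_v|,&v\text{ free and special},\\ \delta,&v\text{ bound}.\end{cases}
$$

Writing $\eta(S)=\sum_{v\in S}\eta_v$, we have for every $v$

$$
\eta(B_v)\le3\delta|B_v|,\qquad \eta(C_v)\le3\delta|C_v|. \tag{7}
$$

**Host preparation.** Split $[n]$ into a set $V_\circ$ of size $N$, a set $W$ of size $2N$, and the remainder $A$. For $\sigma\in\Sigma\cup\{\circ\}$ put

$$
\rho_\sigma=e^{-\psi(\sigma)-\delta(|\sigma|-1)},\qquad f(k,\sigma)=2ae^{-\delta}\rho_\sigma/k .
$$

For $\sigma\in\Sigma$, list the types $\sigma_1,\dots,\sigma_k$ of the children of its root in a fixed order. The *prefixes* of $\sigma$ are the sequences $(k;\sigma_1,\dots,\sigma_i)$ with $0\le i\le k$. Such a prefix has *nominal size* $N2^{-k}\prod_{l\le i}f(k,\sigma_l)$. For $i=k$ this equals $N\rho_\sigma$.

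Each prefix will receive a subset of $W$ whose size is the nominal size rounded up. First fix disjoint sets $W(k)$ for the prefixes with $i=0$. Then, for each ordered pair of host vertices, sample independent Poisson numbers of *arrows* of the following kinds. Loops are allowed.

| Kind | Tail | Head | Mean per pair |
|---|---|---|---|
| slot $i$, for $1\le i\le k$ | $W(k)$ | $W\cup V_\circ$ | $20a/(kN)$ |
| main | any | $A$ | $16a/N$ |
| spare | any | $V_\circ$ | $64a/N$ |
| entry $(i,l)$, for $1\le i\le8a$ and $l\in\{1,2\}$ | any | $W$ | $1/N$ |

Process the types in order of increasing size, and construct the missing sets for their prefixes in order of length. The set $W(k;\sigma_1,\dots,\sigma_i)$ is chosen among the vertices of $W(k;\sigma_1,\dots,\sigma_{i-1})$ that

- have not been assigned to another extension of this shorter prefix, and
- have a slot-$i$ arrow into $V_{\sigma_i}$.

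Only the existence of such an arrow is revealed. The *pool* of $\sigma$ is $V_\sigma=W(k;\sigma_1,\dots,\sigma_k)$. We also call $V_\circ$ a pool. The pools are pairwise disjoint.

For $z\in V_\sigma$, the $i$th *pointer* of $z$ is the head of a uniformly chosen slot-$i$ arrow from $z$ into $V_{\sigma_i}$.

**Downward pass.** Run the backtracking of Section III on $F^+$, with each coin replaced by the two steps below. A host vertex is *touched* once it has been selected or reserved, and it stays touched. If $u$ is not a root, let $z$ be the current image of its parent.

*Step 1: select an image for $u$.*

- (a) If $u$ is a root, select an untouched vertex of $A$.
- (b) If $u$ is bound, reveal the pointer of $z$ that corresponds to $u$. Select it if it is untouched.
- (c) If $u$ is free and has type $\sigma\in\Sigma$, reveal the entry arrows $(i,l)$ from $z$. Here $u$ is the $i$th free child of its parent and $l$ is the attempt number. Select an untouched head in $V_\sigma$.
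- (d) If $u$ is a free plain non-root vertex on its first attempt, select the vertex reserved for it.
- (e) On the second attempt of such a vertex, reveal the heads of the four spare arrows allotted to it. Select an untouched one.

The trial fails if no selection is possible.

*Step 2: prepare the children.* Reveal the main arrows of the selected vertex and the number of its spare arrows. The trial fails unless the main arrows reach at least $8a$ untouched vertices and there are at least $32a$ spare arrows. Otherwise, for each free plain child of $u$, reserve a different one of those vertices and allot four different spare arrows.

Finally, extra randomness is used to fail some trials that would pass, so that the conditional passing probability is exactly $e^{-\eta_u}$. Appendix E shows that this is possible while few vertices are touched.

### B. Main results

**Theorem 1.** *There is an absolute constant $K$ with the following property. Let $\varepsilon\in(0,1)$, and let $F$ be a forest with at least one edge and at most $(1-\varepsilon)n$ vertices. Then*

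$$
\frac{\kappa(F)}{22\,n}\le p_{\mathsf E}(F)\le p_c(F)\le\frac{K\,\kappa(F)}{\varepsilon^2n}. \tag{8}
$$

*In particular, $p_c(F)\le22K\varepsilon^{-2}p_{\mathsf E}(F)$. Moreover, if $\varepsilon$ is fixed and $K\max\{\kappa(F),1\}/(\varepsilon^2n)\le p\le1$, then*

$$
\mathsf P(F\subseteq G(n,p))=1-o(1) \tag{9}
$$

*as $n\to\infty$, uniformly in $F$.*

**Corollary 1.** *Fix $\varepsilon\in(0,1)$. Let $F$ be a uniformly random labelled tree on $m\le(1-\varepsilon)n$ vertices, independent of the host graph. Then $F\subseteq G(n,64K\varepsilon^{-2}/n)$ with probability $1-o(1)$.*

**Remark 1.** The positions of the large degrees matter. Let $D=\lfloor\log n/(2\log\log n)\rfloor$. The complete $D$-ary tree of depth two has $\kappa\ge(1-o(1))D/e$. Now replace each edge at its root by a path of length $\lceil\log n\rceil$. A subtree containing $i$ of the branch vertices then has $\pi\le n^{i/2}$ and at least $(i-1)\log n$ edges, so $\kappa=O(1)$.

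**Remark 2.** Some dependence on $\varepsilon$ is necessary. A path on $(1-\varepsilon)n$ vertices has $\kappa\le1$, but isolated host vertices force $np_c\ge(1-o(1))\log(1/\varepsilon)$. We do not claim that $\varepsilon^{-2}$ is optimal.

## V. Proof Sketch of the Main Results

The lower bound in (8) is a short first-moment calculation. The upper bound rests on two propositions, which are stated in Appendix B and proved in Appendices D and E.

### A. Few trials are wasted

The quantity $e^{-\psi(\sigma)}$ estimates the fraction of host vertices that can carry a subtree of type $\sigma$. The definition of $\kappa$ shows that this supply exceeds the demand in $F^+$ by a factor exponential in $|\sigma|$.

This margin could be lost through backtracking. A large degree may lie in a cluster much larger than its own subtree, and a failure elsewhere in that cluster wastes its image. The schedule prevents this. When a scarce vertex $w$ is tried, the unresolved risk from its cluster is only $O(\delta\Lambda|C_w|)$. The counter $\chi$ makes the influence of clusters hanging off the path to $w$ decay exponentially in time. These estimates give Proposition 1, which bounds the expected use of each pool.

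### B. The host graph simulates the coins

The pools are built before the embedding starts, and their pointers remain uniform and independent until they are followed. Each trial therefore passes with the required probability as long as only a small part of each pool is touched. This gives the coupling in Proposition 2.

## VI. Conclusion

For forests on at most $(1-\varepsilon)n$ vertices, the first moment determines the threshold up to a constant factor, whatever the degrees. Two questions left open are the optimal dependence on $\varepsilon$ and the smallest average degree at which a random tree of linear size appears.

## Appendix A. Related Work

For general increasing properties, thresholds are determined up to a logarithmic factor by the theorems of Frankston, Kahn, Narayanan and Park [8] and of Park and Pham [9]. The papers [2]–[4] concern the more restrictive bound $p_{\mathsf E}$. Our proof uses none of these results.

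Embedding at constant average degree goes back to [10] for paths and [11] for bounded-degree trees. The constants in [6] were improved in [12]. Sudakov and Vondrák [13] allow degrees proportional to $np$ when $np$ is polynomially large. Spanning trees, which require $np$ to be at least logarithmic, are treated in [14]–[16]. Bender and Wormald [17] studied the containment of almost all spanning trees.

Three general ideas in our proof come from earlier work. Exposing a random graph along a backtracking search is classical; see [10], [11]. Grouping rare defects with a surrounding buffer is a familiar device in multiscale embedding arguments such as [18]. The passage from probability $1/2$ to high probability follows Friedgut's method [19], in the form due to Hatami [20].

## Appendix B. Proof of the Main Theorem

All numerical inequalities below hold once $K_0$ exceeds an absolute constant. We use that $a\ge K_0$ and $a\ge1/\varepsilon$, and that $\delta\Lambda^2\to0$ as $a\to\infty$. Since $p_0\le1$, we also have $N\ge499a$ and $N\ge\varepsilon n/20\ge n/(20a)$.

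For the coin process on $F^+$, define

$$
Z=\sum_w(T(w)-1),\qquad T_\sigma=\sum_{w\text{ of type }\sigma}T(w).
$$

**Proposition 1.** *We have $\mathsf EZ\le5\eta n$, and $\mathsf ET_\sigma\le ne^{-\psi(\sigma)-3|\sigma|}$ for every $\sigma\in\Sigma$.*

**Proposition 2.** *The coin process can be coupled with $G(n,p_0)$ so that, outside an event of probability at most $e^{-a}$, the inequalities*

$$
Z\le\frac N{20a},\qquad T_\sigma\le\frac{N\rho_\sigma}a\quad\text{for all }\sigma\in\Sigma \tag{10}
$$

*imply $F\subseteq G(n,p_0)$.*

*Proof of Theorem 1.* Let $S$ be a subtree with $j\ge2$ vertices, and let $\nu=\nu(S)$. Apply the definition of $p_{\mathsf E}$ to a union of $\nu$ disjoint copies of $S$. By (2),

$$
\frac12\le\frac{n^{\nu j}p_{\mathsf E}^{\nu(j-1)}}{\nu!\operatorname{aut}(S)^\nu}\le\left(\frac{en\,(4np_{\mathsf E})^{j-1}}{\nu\,\pi(S)}\right)^{\nu}.
$$

Thus $\nu\pi(S)/n\le2e(4np_{\mathsf E})^{j-1}\le(22np_{\mathsf E})^{j-1}$. This proves the first inequality in (8).

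Suppose $p_0\le1$. By Lemma 3 below, $\Sigma$ has at most $e^j$ types of size $j$. Proposition 1 and Markov's inequality show that (10) fails with probability at most

$$
\frac{2000}a+\sum_{j>8a}e^j\cdot20a^2e^{-2j}\le\frac14 .
$$

Proposition 2 then gives $\mathsf P(F\subseteq G(n,p_0))\ge1/2$. Therefore

$$
p_c(F)\le p_0\le\frac{10^4K_0\,c}{\varepsilon^2n},
$$

and this bound is trivial if $p_0>1$.

Let $K_1=2\cdot10^6$. If $\kappa(F)\ge1/K_1$, then $c\le K_1\kappa(F)$ and (8) follows. If $\kappa(F)<1/K_1$, Lemma 7 gives (8) for large $n$. For bounded $n$ it suffices to enlarge $K$, since $\kappa(F)\ge1/n$.

Finally, take $K\ge4\cdot10^4K_0$. Under the hypothesis of (9) we have $1/n\le p_0\le p/4\le1/4$. Lemma 8, applied to a worst-case sequence of forests, proves (9). ∎

## Appendix C. Structure of Blocks and Clusters

**Lemma 2.** *For $j\ge2$ and $x\ge0$,*

$$
\#\{v\in F^+:|C_v|=j,\ \psi(v)\ge x\}\le ne^{-x-10j}.
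$$

*This set is empty unless $j>8a$.*

*Proof.* Take such a vertex $v$. The set $C_v$ is the disjoint union of $B_v$ and of $m\ge0$ blocks with hot top vertices.

For a hot vertex $u$, unrolling (6) gives

$$
1\le\chi(u)=1+\sum_{\text{blocks }B\subseteq C_u}(r(B)-1).
$$

So the number of blocks in $C_u$ is at most the sum of their values $r(B)$. Since $r(B)\le41\delta|B|$, we get $m\le41\delta j\le j/\Lambda$. It also follows that $C_v$ contains a special vertex, so $j>8a$.

Sum (5) over $B_v$ and the $m$ blocks, and use $k!\ge(k/e)^k$. This gives

$$
\log\pi(C_v)\ge x+(j-1-m)\Lambda-j\ge x+(j-1)\Lambda-2j.
$$

Let $S=C_v\cap F$. It is a subtree of $F$ with at least two vertices. Added vertices have only one child, so $\pi(S)=\pi(C_v)$. By (1),

$$
\nu(S)\le\frac{nc^{j-1}}{\pi(S)}\le ne^{-x+2j}K_0^{-(j-1)}.
$$

Classify the vertices $v$ by the rooted isomorphism class of $S$ and by the depth of $v$ modulo $j$. There are at most $j4^j$ classes. If $C_v$ and $C_{v'}$ intersect and $v\ne v'$, their depths differ by a number between $1$ and $j-1$. Hence the subtrees in one class are disjoint, and the class has at most $\nu(S)$ members. The claim follows for large $K_0$. ∎

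Lemma 2 has two consequences. First, at most $ne^{-a}$ vertices lie in clusters of size greater than one. These include all bound vertices and all added vertices. In particular,

$$
|F^+|\le(1-0.9\varepsilon)n. \tag{11}
$$

Second, each $\sigma\in\Sigma$ occurs at least once, so $ne^{-\psi(\sigma)}\ge e^{10|\sigma|}$. Since $|\sigma|>8a$, this gives

$$
N\rho_\sigma\ge e^{8|\sigma|}. \tag{12}
$$

**Lemma 3.** *The set $\Sigma$ has at most $e^{\delta j/2}$ types of size $j$. Consequently, $\sum_{\sigma\in\Sigma}\rho_\sigma\le a^{-2}$.*

*Proof.* Within a type, the special vertices form a tree whose leaves are heavy. Mark the heavy vertices and the vertices with at least two special children. The number $m$ of marked vertices is at most $j/(4a)$. An unmarked special vertex has exactly one child in the type, and that child is special.

The type is therefore determined by a rooted tree on the marked vertices and two integers for each marked vertex. These are its number of plain children and the number of unmarked vertices on the path directly above it. The integers sum to at most $j$. So the number of types is at most

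$$
\sum_{1\le m\le j/(4a)}4^m\binom{j+2m}{2m}=e^{O(j\Lambda/a)}\le e^{\delta j/2}.
$$

Finally, $\sum_\sigma\rho_\sigma\le\sum_{j>8a}e^{\delta-\delta j/2}\le a^{-2}$. ∎

**Lemma 4.** *Let $C$ be a cluster of size $J>1$.*

1. *Every $w\in C$ satisfies $\psi(w)\le\Lambda J$.*
2. *If $v\in C$ is free and $w\in B_v$, then $t(w)-t(v)\le2\log|B_v|$. Every hot vertex has the same time as its parent.*
3. *For $s\ge0$, we have $\sum_{v\in C}\eta_ve^{-2(s-h(v))_+}\le6\delta\Lambda Je^{-s}$.*

*Proof.* Let $w_1,\dots,w_m$ lie in one block $B$, with none an ancestor of another. The sets $B_{w_i}$ are disjoint, and the top vertex of $B$ has $\psi\le\Lambda$. By (5),

$$
\sum_i\psi(w_i)\le\sum_{u\in B}k_u\log k_u\le\Lambda|B|. \tag{13}
$$

This proves part 1.

Within $C$, time increases only on entering a scarce vertex, and it increases by at most $\log J$ along any path. A hot vertex has $\psi\le\Lambda<J$, so it is not scarce. If a block $B$ contains a scarce vertex, (13) gives $J\le\Lambda|B|\le|B|^2$. This proves part 2.

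Summing (13) over the blocks of $C$ shows that any family of scarce vertices, none an ancestor of another, has at most $\Lambda$ members. For $x>0$, the set $\{v\in C:h(v)\ge x\}$ is the union of the sets $C_u$ over the topmost scarce vertices $u$ with $|C_u|\le Je^{-x}$. By (7), its total risk is at most $3\delta\Lambda Je^{-x}$. This bound also holds for $x\le0$. Part 3 now follows from

$$
e^{-2(s-h)_+}=\int_0^\infty2e^{-2x}\,\mathbf 1\{h\ge s-x\}\,dx. \qquad∎
$$

## Appendix D. Proof of Proposition 1

We first prove Lemma 1. We then bound the influence of the subtree below a cold vertex, and finally sum the resulting estimates over the forest.

### A. Step 1: Proof of Lemma 1

An *address* of $v$ is a list of attempt numbers for the vertices on the path from the root to $v$. Each address is tried at most once, so we may assign an independent coin to each address in advance.

Call an address *viable* if its coin passes and each child has a viable address extending it. By (4), an address of $v$ is viable with probability $e^{-y_v}$. A given child $u$ has a viable extension with probability $e^{-\varphi_u(y_u)}$. By induction from the leaves, a rejected address is never viable. Define *$w$-viable* in the same way, after declaring that all coins of vertices $\succeq w$ pass.

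Let $v_0,\dots,v_m=w$ be the path from the root. If a given address of $w$ is tried, then the following events occur.

- The coins at its initial segments for $v_0,\dots,v_{m-1}$ pass.
- At each of $v_0,\dots,v_m$, all earlier attempts under the same parent address are not viable.
- Each $u\in\operatorname{Side}(w)$ has a $w$-viable address extending that of its parent. This holds because all vertices $\prec w$ are placed.

These events depend on disjoint sets of coins. Sum the probability of the second event over the attempt numbers. The root contributes $e^{y_{v_0}}$, and $v_i$ contributes $e^{y_{v_i}-\varphi_{v_i}(y_{v_i})}$ for $i\ge1$. Hence

$$
\log\mathsf ET(w)\le\sum_{i=0}^my_{v_i}-\sum_{i=1}^m\varphi_{v_i}(y_{v_i})-\sum_{i=0}^{m-1}\eta_{v_i}-\sum_{u\in\operatorname{Side}(w)}\varphi_u(y_u^w).
$$

Substituting (4) for $y_{v_0},\dots,y_{v_{m-1}}$ proves the lemma. ∎

### B. Step 2: Cold vertices have small influence

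Let $\theta_u=\varphi_u'(y_u)\le1$, and define

$$
I_v=\eta_v+\sum_{u\text{ child of }v}\theta_u\,e^{2(t(u)-t(v))}I_u .
$$

**Lemma 5.** *If $v$ is cold, then $y_v\le20\eta$ and $I_v\le20\eta$.*

*Proof.* Put $X_v=e^{y_v}(1+I_v)-1$ and $\beta=3/2$. It suffices to prove, by induction from the leaves, that

$$
X_v\le20\eta\,\beta^{\chi(v)}\quad\text{for every free }v. \tag{14}
$$

Write $B=B_v$. For $u\in U_v$, let $m_u=e^2$ if $u$ is cold and $m_u=1$ if $u$ is hot. By (4) and Lemma 4(2),

$$
y_v=\eta(B)+\sum_{u\in U_v}\varphi(y_u),\qquad I_v\le|B|^4\Bigl(\eta(B)+\sum_{u\in U_v}m_u\theta_uI_u\Bigr).
$$

The function $Q(x)=x^2/(1+2x)$ is convex on $[0,\infty)$, and $e^{\varphi(y)}=1+Q(e^y-1)$. With $x=e^{y_u}-1$, convexity gives

$$
e^{\varphi(y_u)}(1+m_u\theta_uI_u)=1+Q(x)+m_uQ'(x)e^{y_u}I_u\le1+m_uQ(X_u).
$$

Consequently,

$$
1+X_v\le|B|^4e^{2\eta(B)}\prod_{u\in U_v}\bigl(1+m_uQ(X_u)\bigr). \tag{15}
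$$

Call $u\in U_v$ *mild* if $20\eta\beta^{\chi(u)}\le a^{-5/2}$. All cold vertices are mild. Since $Q(x)\le x^2$ and $|U_v|\le8a|B|$, the mild vertices contribute at most $\exp(8e^2a^{-4}|B|)\le e^{\eta|B|}$ to the product.

Every other $u\in U_v$ is hot and satisfies $\beta^{\chi(u)-1}\ge3$. Since $Q(x)\le x/2$, its factor is at most $1+15\eta\beta^{\chi(u)-1}$. For $b,b'\ge3$ and $0\le x\le1/3$, we have $(1+xb)(1+xb')\le1+xbb'$. So these factors together contribute at most $1+15\eta\beta^{\chi(v)-r(B)}$.

If $|B|=1$, then (15) gives

$$
1+X_v\le e^{3\eta}\bigl(1+15\eta\beta^{\chi(v)}\bigr)\le1+20\eta\beta^{\chi(v)}.
$$

If $|B|>1$, then $|B|>8a$, and (7) and (15) give

$$
1+X_v\le2|B|^4e^{(6\delta+\eta)|B|}\beta^{\chi(v)-r(B)}\le e^{7\delta|B|}\beta^{\chi(v)-r(B)}.
$$

Here $\beta^{r(B)}\ge e^{16\delta|B|}$ and $e^{-9\delta|B|}\le\eta$. This proves (14). ∎

### C. Step 3: Trials of a single vertex

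Fix $w$. Let $C^0,C^1,\dots$ be the clusters met on the way from $w$ to its root, and let $J_i=|C^i|$. Call $C^i$ *near* if $J_i>1$ and $i\le8\log J_i$. Let $M(w)$ be the largest size of a near cluster, with $M(w)=0$ if there is none.

**Lemma 6.** *For every $w$,*

$$
\log\mathsf ET(w)\le4\eta+24\delta\Lambda M(w)e^{-h(w)}. \tag{16}
$$

*For every $j>8a$, at most $ne^{-9j}$ vertices satisfy $M(w)=j$.*

*Proof.* Write $D_v=y_v-y^w_v\ge0$. Convexity gives $\varphi_u(y_u)-\varphi_u(y^w_u)\le\theta_uD_u$, and hence

$$
D_v\le\eta_v\mathbf 1\{v\succeq w\}+\sum_{u\text{ child of }v}\theta_uD_u. \tag{17}
$$

Every vertex $\succeq w$ has time at least $t(w)$. Unrolling (17) and comparing with the definition of $I_u$ therefore gives

$$
D_u\le I_ue^{-2(t(w)-t(u))_+}.
$$

Let $\mathcal C=\bigcup_iC^i$, and note that $y_w=D_w$. Start from Lemma 1 and unroll (17) inside $\mathcal C$, using $\theta_u\le1$. We obtain

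$$
\log\mathsf ET(w)\le\sum_{v\in\mathcal C}\eta_v\mathbf 1\{v\succeq w\}+\sum_{v\in\mathcal C}\ \sum_{\substack{u\notin\mathcal C\\u\text{ child of }v}}\theta_uD_u .
$$

Each $u$ in the last sum is cold and has $t(u)=t(v)+1$. By (3) and Lemma 5, $\theta_uI_u\le800\eta^2$. There are at most $8a$ such children of $v$, and $6400e^2a\eta^2\le\eta\le\eta_v$. Thus

$$
\log\mathsf ET(w)\le2\sum_{v\in\mathcal C}\eta_ve^{-2(t(w)-t(v))_+}.
$$

The time of $w$ exceeds the time of the top vertex of $C^i$ by at least $i+h(w)$. A singleton cluster $C^i$ contributes at most $2\eta e^{-2i}$ to the right side. Applying Lemma 4(3) to the other clusters gives

$$
\log\mathsf ET(w)\le3\eta+12\delta\Lambda e^{-h(w)}\sum_{i:\,J_i>1}J_ie^{-i}.
$$

Near clusters contribute at most $2M(w)$ to the sum. Each remaining term satisfies $J_ie^{-i}\le J_i^{-3}e^{-i/2}\le\eta e^{-i/2}$. This proves (16).

Now suppose $M(w)=j$ is attained by $C^i$. Each $C^l$ with $l<i$ has size at most $j$, since otherwise it would be a larger near cluster. By Lemma 2 there are at most $ne^{-10j}$ choices for $C^i$. Each of the next $i$ clusters can be chosen in at most $8aj\le j^2$ ways, and then $w$ can be chosen in at most $j$ ways. Since $i\le8\log j$, the total is at most $ne^{-10j+O(\log^2j)}\le ne^{-9j}$. ∎

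### D. Step 4: Summing over the forest

If $M(w)>0$, then $M(w)>8a$, and (16) gives $\mathsf ET(w)\le e^{M(w)}$. By Lemma 6 and (11),

$$
\mathsf EZ\le n(e^{4\eta}-1)+\sum_{j>8a}ne^{-8j}\le5\eta n.
$$

Next, let $w$ have type $\sigma\in\Sigma$. Its own cluster is near, so $M(w)\ge J_0\ge|C_w|\ge|\sigma|$. We distinguish two cases.

*Case 1: $\psi(\sigma)\le M(w)$.* Then $\mathsf ET(w)\le e^{M(w)}\le e^{5M(w)}e^{-\psi(\sigma)-3|\sigma|}$. By Lemma 6, these vertices contribute at most

$$
e^{-\psi(\sigma)-3|\sigma|}\sum_{j>8a}ne^{-4j}\le\tfrac12ne^{-\psi(\sigma)-3|\sigma|}.
$$

*Case 2: $\psi(\sigma)>M(w)$.* Then $w$ is scarce, so $e^{-h(w)}\le|C_w|/J_0$. Lemma 4(1) gives $M(w)\le\Lambda J_0$. By (16),

$$
\log\mathsf ET(w)\le4\eta+24\delta\Lambda^2|C_w|\le|C_w|.
$$

By Lemma 2, these vertices contribute at most

$$
\sum_{j\ge|\sigma|}ne^{-\psi(\sigma)-9j}\le\tfrac12ne^{-\psi(\sigma)-3|\sigma|}.
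$$

Adding the two cases proves Proposition 1. ∎

## Appendix E. Proof of Proposition 2

Join two distinct host vertices if there is an arrow between them in either direction. These edges are independent, and each has probability at most

$$
2(20+16+64+16)\,a/N\le p_0 .
$$

The resulting graph can therefore be coupled as a subgraph of $G(n,p_0)$.

### A. The pools can be built

The type $\circ$ can occur in a prefix with first entry $k$ only if $k>8a$. By Lemma 3, the types $\tau$ that can occur in such a prefix satisfy

$$
f(k,\tau)\le\frac14,\qquad\sum_\tau f(k,\tau)\le\frac14+\frac2a\le0.3 .
$$

By (12), every prefix of $\sigma$ has nominal size at least $e^{8|\sigma|}$. Rounding up thus increases each size by a factor of at most $1.1$. In particular, the sets $W(k)$ fit disjointly in $W$.

Consider a prefix of nominal size $L$ that is being extended by $\tau$ in slot $i$. Put $f=f(k,\tau)$. Its other extensions use at most $0.33L$ vertices, so at least $0.67L$ are available.

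The slot-$i$ arrows from these vertices into $V_\tau$ have not been examined. Indeed, the pools are disjoint, and each vertex lies in at most one prefix set of each length. Hence the available vertices qualify independently, each with probability at least $1-e^{-10f}\ge3.6f$.

The expected number that qualify is at least $2.4Lf$. By the Chernoff bound, fewer than $\lceil Lf\rceil$ qualify with probability at most $e^{-Lf/4}$. The construction therefore fails with probability at most

$$
\sum_{\sigma\in\Sigma}|\sigma|\exp\bigl(-e^{8|\sigma|}/4\bigr)\le e^{-a}.
$$

Condition on everything revealed in a successful construction. The pointers are then independent, and each is uniform on its target pool. No main, spare or entry arrow has been revealed.

### B. The trials simulate independent coins

Call a state *healthy* if more than $N$ vertices of $A$ are untouched and at most a fraction $1/a$ of each pool is touched.

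Each host vertex is selected at most once. Each pointer and each group of arrows used in a trial is therefore revealed for the first time in that trial. Given their number, the spare arrows of a vertex have independent uniform heads in $V_\circ$.

Consider a trial that starts in a healthy state. In Step 2, the number of untouched vertices reached by main arrows is binomial with mean at least $15a$. The number of spare arrows is Poisson with mean $64a$. By the Chernoff bound, Step 2 fails with probability at most $2e^{-a}$. The conditional passing probabilities are then bounded as follows.

- In cases (a), (d) and (e), the probability is at least $1-a^{-4}-2e^{-a}\ge e^{-\eta}$.
- In case (b), it is at least $1-a^{-1}-2e^{-a}\ge e^{-\delta}$.
- In case (c), we have $\psi(\sigma)\le\Lambda$ and $\delta|\sigma|\ge\Lambda+1$. So the probability is at least

$$
\bigl(1-e^{-(1-1/a)\rho_\sigma}\bigr)(1-2e^{-a})\ge\rho_\sigma/2\ge e^{-2\delta|\sigma|}.
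$$

In each case the bound is $e^{-\eta_u}$, so extra randomness can make the passing probability exactly $e^{-\eta_u}$. If the pools cannot be built, or if an unhealthy state is reached, stop the embedding and continue with independent coins. The sequence of outcomes then has exactly the law of the coin process.

### C. The state stays healthy

Assume that the pools are built and that (10) holds. We bound the numbers of touched vertices up to the time the embedding stops.

*The set $A$.* A trial of $v$ touches at most one new vertex of $A$ for each free plain child, and one more if $v$ is a root. So at most $|F^+|+(8a+1)Z\le|F^+|+N$ vertices of $A$ are touched. By (11), $|A|-|F^+|\ge6N$.

*The pool $V_\circ$.* It is touched only by second attempts of free plain vertices and by trials of bound plain vertices. There are at most $Z+ne^{-a}\le N/a$ such trials.

*The other pools.* At most $T_\sigma\le|V_\sigma|/a$ vertices of $V_\sigma$ are touched.

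Thus no unhealthy state is reached, and all vertices of $F^+$ are eventually placed. Their images are distinct, and every child's image is joined to its parent's image by an arrow. This gives a copy of $F^+$, and hence of $F$, in $G(n,p_0)$. ∎

## Appendix F. Technical Lemmas and Random Trees

### A. Very sparse forests

**Lemma 7.** *Let $K_1=2\cdot10^6$. If $\kappa=\kappa(F)\le1/K_1$ and $n$ exceeds an absolute constant, then $p_c(F)\le K_1\kappa/n$.*

*Proof.* Let $p=K_1\kappa/n\le1/n$. Suppose an unrooted tree $\tau$ with $j\ge2$ vertices and $g$ automorphisms occurs $m_\tau\ge1$ times as a component of $F$. It has at most $j$ rooted versions, each with $\pi\ge g/j$ by (2). By (1),

$$
m_\tau\le j^2n\kappa^{j-1}/g\le n(4\kappa)^{j-1}/g .
$$

In particular $16^{j-1}\le n$. So $j=O(\log n)$, and there are at most $2\sqrt n$ such trees $\tau$.

Let $Y_\tau$ count the components of $G(n,p)$ isomorphic to $\tau$. Then

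$$
\mathsf EY_\tau\ge\frac{(n/e)^jp^{j-1}(1-p)^{jn}}g\ge\frac{n(e^{-6}K_1\kappa)^{j-1}}g\ge1000^{j-1}m_\tau .
$$

Distinct components are vertex-disjoint, so $\mathsf E[Y_\tau(Y_\tau-1)]\le(1-p)^{-j^2}(\mathsf EY_\tau)^2$. Chebyshev's inequality gives

$$
\mathsf P(Y_\tau<m_\tau)\le4\cdot1000^{-(j-1)}+O(\log^2n/n).
$$

There are at most $4^{j-1}$ trees of size $j$, so the sum over $\tau$ is less than $1/2$. When $Y_\tau\ge m_\tau$ for all $\tau$, the graph contains every nontrivial component of $F$ disjointly. The isolated vertices of $F$ can be placed on any unused vertices. ∎

### B. Sharpness of the threshold

We use the following result of Hatami [20, Section 2.1]. Let an increasing event on $\{0,1\}^m$ have probability $\mu(p)$ under the $p$-biased measure. Suppose that $p\le1/2$, $\mu(p)\ge\alpha>0$ and $2p(1-p)\mu'(p)\le L$. Then for each $\zeta>0$ there is a set of coordinates, of size bounded in terms of $\alpha,L,\zeta$ only, such that setting them to one raises the probability to at least $1-\zeta$.

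**Lemma 8.** *Let $F_n$ be forests, and let $1/n\le q_n\le1/4$. If $\mathsf P(F_n\subseteq G(n,q_n))\ge1/2$, then $\mathsf P(F_n\subseteq G(n,2q_n))\to1$.*

*Proof.* Let $\mu(p)=\mathsf P(F_n\subseteq G(n,p))$. Suppose that $\mu(2q_n)\le1-2\zeta$ along a subsequence, for some fixed $\zeta>0$. By the mean value theorem, some $p\in[q_n,2q_n]$ satisfies $p\mu'(p)\le2$. Let $G=G(n,p)$. Hatami's result gives an edge set $R$ of bounded size with $\mathsf P(F_n\subseteq G\cup R)\ge1-\zeta$.

With probability at least $\zeta$, the graph $G\cup R$ contains $F_n$ while $G$ does not. A copy of $F_n$ uses an acyclic subset of $R$. Hence some forest $R'\subseteq R$ satisfies

$$
\mathsf P(F_n\subseteq G\cup R')\ge\mu(p)+2^{-|R|}\zeta. \tag{18}
$$

By symmetry, we may replace $R'$ by a uniformly random copy of itself. The law of $G\cup R'$ then has density $Y/\mathsf EY$ with respect to the law of $G$, where $Y$ counts copies of $R'$.

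Classify pairs of copies by their intersection. A subforest with $v$ vertices and $k\ge1$ edges contributes $O(n^{-v}p^{-k})$ to $\operatorname{Var}Y/(\mathsf EY)^2$. This is $O(1/n)$, because $v\ge k+1$ and $np\ge1$. So the two laws are at total variation distance $O(n^{-1/2})$, which contradicts (18). ∎

### C. Proof of Corollary 1

By (9), it suffices to show that $\kappa(F)\le64$ with high probability.

A spanning forest of $K_m$ with component sizes $m_1,\dots,m_k$ lies in exactly $m^{k-2}\prod_im_i$ labelled trees [21, Theorem 6.1]. So a fixed tree on $j$ vertices lies in $F$ with probability $jm^{1-j}$. For two vertex-disjoint trees, these events are independent.

For a rooted tree $S$ with $j\ge2$ vertices, let $Y_S$ count the pairs consisting of a subtree of $F$ and a choice of root that make it isomorphic to $S$. Then $\nu(S)\le Y_S$. By (2),

$$
\mathsf EY_S\le\frac{jm}{\operatorname{aut}(S)}\le\frac{8^{j-1}n}{\pi(S)}.
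$$

Call $S$ *bad* if $Y_S>64^{j-1}n/\pi(S)$. By Markov's inequality, the probability that some $S$ with more than $j_0$ vertices is bad is at most

$$
\sum_{j>j_0}4^{j-1}8^{-(j-1)}=2^{1-j_0}.
$$

For a fixed $S$, only intersecting pairs of copies contribute to $\operatorname{Var}Y_S$. If both lie in $F$, their union is a tree of bounded size. Hence $\operatorname{Var}Y_S=O_S(n)$, and $S$ is bad with probability $O_S(1/n)$ by Chebyshev's inequality.

Letting $n\to\infty$ and then $j_0\to\infty$ shows that with high probability no $S$ is bad. On that event $\kappa(F)\le64$. ∎
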